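\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Notes on fpqc descent for algebraic stacks}
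\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\to S$ be a faithfully flat homomorphism of commutative rings,
and let $\cX$ be an fpqc stack over $R$ which becomes algebraic
over~$S$. We prove that $\cX$ is algebraic provided that $\cX_S$ is of
finite presentation and has quasi-affine diagonal. Nothing is assumed
about the two rings. We then show that algebraicity is not an
fpqc-local property in general. Over a normal Noetherian local ring of
dimension two, there are noneffective descent data on a smooth proper
algebraic stack and on a smooth, non-quasi-separated algebraic space.
In particular, an algebraic stack need not be a stack for the fpqc
topology. One step in the proof of the positive result uses the accessibility theorem of
Ulmer and Positselski, which replaces $S$ by a countably presented
algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
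\tableofcontents

\section*{Introduction}
\setcounter{subsection}{-1}

\subsection{{}}
Suppose that a moduli problem over a ring $R$ satisfies faithfully flat
descent, and that it is represented by an algebraic stack after
a faithfully flat extension of scalars $R\to S$. Was it represented by
an algebraic stack to begin with? There is a companion question, one
categorical level lower. Do the objects of an algebraic stack always
satisfy faithfully flat descent?

\subsection{{}}
When $S$ is finitely presented over $R$, both answers are positive by
the work of Artin~\cite{Art}. For arbitrary $S$, the classical result
is Grothendieck's descent of quasi-affine morphisms. Beyond it, one
knows that algebraic spaces are fpqc sheaves (a theorem of Gabber,
\cite[Tag~0APL]{SP}) and that algebraic stacks with ind-quasi-affine
diagonal are fpqc stacks~\cite[Tag~0GRH]{SP}. The first question is
left open in Vistoli's notes~\cite[Section~4.4]{Vis} already for
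algebraic spaces.

The closest earlier results that we know of concern gluing along
a formal neighborhood. They are due to Moret-Bailly~\cite{MB}, Hall and
Rydh~\cite[Theorems~A and~B]{HR}, and Achinger and Youcis~\cite{AY}.
Algebraic spaces are glued in~\cite{HR} over G-rings, and
in~\cite{AY} over excellent bases. A related theorem on
$\mathbb G_m$-gerbes and invertible linear categories, again over
G-rings, was proved by Stefanich~\cite{Ste}.

\subsection{{}}
We show that both questions have negative answers
(Theorem~\ref{counterexample-theorem}). There is a normal Noetherian
local $\bC$-algebra of dimension two carrying a nonalgebraic fpqc gerbe
banded by an elliptic curve. So descent fails even for smooth proper
stacks. The same ring carries a nonrepresentable fpqc torsor under
the group algebraic space $\Ga/\bZ$. So descent fails for algebraic
spaces in the sense of~\cite{SP}, and the algebraic stack $B(\Ga/\bZ)$
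is not an fpqc stack.

On the other hand, the first question has a positive answer for all
\emph{stacks of finite presentation with quasi-affine diagonal}, over
every base ring (Theorem~\ref{main-theorem}). This class contains
the finitely presented stacks with affine diagonal and the finitely
presented Deligne--Mumford stacks with separated diagonal. No
resolution property or supply of perfect complexes is required.
Together, the two theorems show that a connected commutative complex
algebraic group is affine if and only if all the fpqc gerbes banded by
it are algebraic (Corollary~\ref{dichotomy}).

\subsection{{}}
One step of our proof uses Positselski's paper~\cite{Pos}, whose results go
back to Ulmer~\cite{Ulm}. Its method is to build a structure on a small
object along a chain, each step supplying what the previous one lacked.
The size of the outcome does not depend on the cardinality of the base
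ring. Applied to faithfully flat algebras, the method lets us assume
that $S$ is countably presented.

A countably presented faithfully flat algebra is \emph{descendable} in
the sense of Mathew~\cite{Mat1}, while a general one is
not~\cite{Aok,Zel}. Descendability is preserved by every exact tensor
functor, so it survives completion at an element $f\in R$ followed by
inversion of~$f$. We use this to prove that $f$-adic formal points of
$\cX$ are effective as soon as $\cX$ is algebraic over $R[1/f]$.
A smooth chart of $\cX$ is then glued from a formal chart and a chart
over $R[1/f]$. An induction on closed substacks completes the proof.

\subsection{{}}
Several ingredients are borrowed. The accessibility of the category of
faithfully flat algebras is recorded by
Efimov~\cite[Proposition~2.96]{Efi}. The descent statement on generic
fibers, Proposition~\ref{rigid-descent}, is due to Drinfeld~\cite{Dri}
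for vector bundles and to Mathew~\cite{Mat2} in general, with no
countability assumption. We include its proof, modeled on Mathew's,
for the covers supplied by~\cite{Pos}. The passage from complexes to
stacks is the Tannaka duality of Bhatt and
Halpern-Leistner~\cite{BHL}.

Theorem~\ref{neighborhood-theorem} combines Schlessinger's construction
of hulls~\cite{Sch} with an algebraization theorem of Alper, Hall,
Halpern-Leistner, and Rydh~\cite{AHHR}; for smooth stacks,
compare~\cite[Appendix~A]{EHKSY}. The device of making a conormal
module free in Section~\ref{gluing-secn} comes from Elkik~\cite{Elk}.
The counterexamples use a ring of Heitmann~\cite{Hei} and
the diagonal Mayer--Vietoris square of Moret-Bailly~\cite{MB}.

\subsection{{}}
We do not decide the case of stacks whose stabilizers are affine but
whose diagonal is not quasi-affine, and we do not remove the finite
presentation hypothesis. The base ring of our counterexamples is not
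excellent.

\section{Preliminaries}

Rings are commutative. Algebraic spaces and stacks are understood as
in~\cite{SP}, so no separation axioms are imposed. Complexes are
indexed homologically. We write $\sD(C)$ for the derived
$\infty$-category of a ring $C$, and $\PC(C)\subset\sD(C)$ for the full
subcategory of connective pseudo-coherent objects, that is, those
represented by complexes $\dots\to F_1\to F_0\to0$ of finite free
modules. For an $R$-algebra $S$, let $S^\bullet$ be the cosimplicial
algebra with $S^n=S^{\ot_R(n+1)}$.

By a \emph{form} over $R$ we mean an fpqc stack in groupoids $\cX$ on
the category of $R$-algebras such that, for some faithfully flat
$R$-algebra $S$, the stack $\cX_S$ is algebraic, of finite presentation
over $S$, and has quasi-affine diagonal. We say that $S$ \emph{splits}
$\cX$. By~\cite[Tag~0GRH]{SP}, forms split by $S$ amount to descent
data on such algebraic stacks over~$S$.

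For every $R$-algebra $C$ we have
\begin{equation}\label{tot-formula}
 \cX(C)=\Tot\cX(C\ot_RS^\bullet).
\end{equation}
Only $S^0$, $S^1$, $S^2$ matter in this limit of groupoids, so $\cX$
preserves directed colimits of algebras. By descent of quasi-affine
morphisms, the diagonal of $\cX$ is quasi-affine. Hence so is every
morphism from an affine scheme to~$\cX$.

A smooth surjection $U\to\cX_S$ from an affine scheme gives
a faithfully flat morphism $U\to\cX$. Quasi-coherent sheaves on $\cX$,
closed substacks $\cZ\subset\cX$, and the modules of differentials
$\Omega_{A/\cZ}$ of morphisms $\Spec A\to\cZ$ are defined by descent
from~$U$. A \emph{chart} of $\cZ$ is a smooth morphism $\Spec A\to\cZ$.
Base change to $S$ shows that $A$ is then of finite type over $R$, and
of finite presentation if $\cZ=\cX$. The stack $\cZ$ is algebraic if
and only if it has a surjective chart.

\begin{lem}\label{spreading}
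Let $\cX$ be a form over $R$.

\textup{(a)} If $\cX$ is algebraic over a directed colimit
$R'=\varinjlim R_j$ of $R$-algebras, then it is algebraic over
some~$R_j$.

\textup{(b)} If the intersection $\cZ$ of a downward directed family of
closed substacks $\cZ_j\subset\cX$ is algebraic, then so is
some~$\cZ_j$.

\textup{(c)} If an $R$-algebra $k$ is a field, then $\cX_k$ is
algebraic.
\end{lem}

\begin{proof}
(a) A surjective chart over $R'$ comes from a morphism
$V\to\cX_{R_j}$, with $V$ affine of finite presentation over~$R_j$.
The finitely presented morphism of schemes $V\times_\cX U\to U_{R_j}$
becomes smooth and surjective over $R'$. It therefore does so at some
stage of the colimit.

(b) Let $\Spec A\to\cZ$ be a surjective chart. Write $A$ as a directed
colimit of finitely presented $R$-algebras along surjections. Then
the chart extends to a morphism $V\to\cX$, where $V$ is affine of
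finite presentation over $R$ and contains $\Spec A$ as a closed
subscheme. Both $\Spec A$ and $V\times_\cX\cZ$ are finitely presented
over $\cZ$, so the former is cut out in the latter by finitely many
equations. Imposing lifts of these equations on $V$, we may assume that
$V\times_\cX\cZ=\Spec A$. As in~(a), the morphism
$V\times_\cX\cZ_j\to\cZ_j$ is smooth and surjective for some~$j$.

(c) By~(a), the stack $\cX$ is algebraic over a finitely generated
$k$-subalgebra $E$ of $S\ot_Rk\ne0$. A surjective chart of $\cX_E$ is
faithfully flat and finitely presented over $\cX_k$. So Artin's
theorem~\cite[Tag~06DC]{SP} applies.
\end{proof}

Fix $f\in R$. We call a homomorphism of $R$-algebras $C\to C'$
an \emph{$f$-equivalence} if $f$ acts bijectively on its kernel and
cokernel. In this case $C/f^nC=C'/f^nC'$, the two rings have the same
$f$-power torsion, the sequence
$$
 0\to C\to C'\oplus C[1/f]\to C'[1/f]\to0
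$$
is exact, and $N\ot_C^{\mathbb L}C'=N$ for every complex $N$ with
$N[1/f]=0$. The class of $f$-equivalences is stable under flat base
change and has the two-out-of-three property. A ring has \emph{bounded
torsion} if its $f$-power torsion is killed by a fixed power of~$f$.
The $f$-adic completion $\wh C$ of such a ring agrees with the derived
completion, and $C\to\wh C$ is an $f$-equivalence.

\begin{thm}[{\cite[Theorem~1.4 and Corollary~1.5]{BHL}}]\label{tannaka}
Let $\cW$ be a Noetherian algebraic stack with quasi-affine diagonal.
For every ring $C$, pullback identifies $\cW(C)$ with the space of
symmetric monoidal functors $\PC(\cW)\to\PC(C)$ preserving finite
colimits. If $C$ is $I$-adically complete for an ideal $I$, then
$\cW(C)=\varprojlim\cW(C/I^n)$.
\end{thm}

\begin{cor}\label{tannaka-cor}
Let $\cY$ be an algebraic stack of finite presentation over a ring $R$,
with quasi-affine diagonal, and let $\cX$ be a form over~$R$.

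\textup{(a)} A diagram of $R$-algebras which $\PC$ takes to a limit
diagram is taken to a limit diagram by~$\cY$.

\textup{(b)} One has $\cY(C)=\varprojlim\cY(C/I^n)$ for every
$I$-adically complete $R$-algebra~$C$.

\textup{(c)} For every $f$-equivalence $C\to C'$, one has
$$
 \cX(C)=\cX(C')\times_{\cX(C'[1/f])}\cX(C[1/f]).
$$
\end{cor}

\begin{proof}
The stack $\cY$ is the base change of a stack $\cW$ of finite type,
with quasi-affine diagonal, over a finitely generated ring $R_0$
\cite[Appendix~B]{Ryd}. Theorem~\ref{tannaka} for $\cW$ and for
$\Spec R_0$ gives (a) and~(b).

In~(c), formula~\eqref{tot-formula} reduces us to algebras over $S$.
By~(a), it then suffices to prove the same formula for~$\PC$. It holds
for $\sD$ by~\cite[Proposition~5.6]{Bha}. Let $M\in\sD(C)$ have its
images in $\PC(C')$ and $\PC(C[1/f])$. Then $H_iM=0$ for $i<-1$.
A module $N$ with $N[1/f]=0=N\ot_CC'$ vanishes. It follows first that
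$H_{-1}M=0$, and then that $H_0M$ is finitely generated. Map a finite
free module to $M$, surjectively on $H_0$, and repeat the argument with
the fiber. This shows that $M\in\PC(C)$.
\end{proof}

\section{Countable Covers}

Let $A$ be a commutative algebra in a stable symmetric monoidal
$\infty$-category, and let $I$ be the fiber of the unit
$\mathbf1\to A$. The algebra $A$ is \emph{descendable} if the map
$I^{\ot n}\to\mathbf1$ is zero for some~$n$. Exact symmetric monoidal
functors preserve this property. Suppose that the ambient category
$\sL$ is presentable, with tensor product preserving colimits in each
variable. Then, for descendable $A$, one has
\begin{equation}\label{descendable-descent}
 \sL\simeq\Tot\Mod_{A^\bullet}(\sL),
\end{equation}
and every $M\in\sL$ is a retract of a finite partial totalization of
$M\ot A^\bullet$ \cite[Propositions~3.20, 3.22, and~3.27]{Mat1}.

\begin{thm}\label{countable-theorem}
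Every form over $R$ is split by a countably presented faithfully flat
$R$-algebra. Any such algebra is descendable in $\sD(R)$.
\end{thm}

We use the following case of~\cite[Corollary~5.1]{Pos}. Let
$\mathsf A\to\mathsf C\leftarrow\mathsf B$ be functors between
$\aleph_1$-accessible categories with directed colimits. Assume that
both functors preserve directed colimits and $\aleph_1$-presentable
objects. Then the pseudopullback is $\aleph_1$-accessible, and its
object is $\aleph_1$-presentable exactly when its components in
$\mathsf A$ and $\mathsf B$ are.

\begin{prop}[{cf.~\cite[Proposition~2.96]{Efi}}]\label{flat-algebras}
Every faithfully flat $R$-algebra is an $\aleph_1$-directed colimit of
countably presented faithfully flat $R$-algebras.
\end{prop}

\begin{proof}
Let $\mathsf A$ be the category of $R$-algebras, $\mathsf B$
the category of short exact sequences of flat $R$-modules, and
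$\mathsf C$ the category of morphisms of $R$-modules. All three are
$\aleph_1$-accessible, and their $\aleph_1$-presentable objects are
the termwise countably presented ones; for $\mathsf B$
see~\cite[Corollary~10.13]{Pos}. Send an algebra $S$ to the morphism
$R\to S$, and a short exact sequence to its first arrow. A countably
presented algebra is countably presented as a module, so the result
quoted above applies. The pseudopullback consists of the flat algebras
$S$ for which $R\to S$ is injective with flat cokernel. These are
the faithfully flat algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{countable-theorem}]
The first assertion follows from Proposition~\ref{flat-algebras} and
Lemma~\ref{spreading}(a). The second one
is~\cite[Corollary~3.33]{Mat1}. Indeed, put $Q=S/R$. The map
$I^{\ot2}\to R$ is an element of $\Ext^2_R(Q\ot_RQ,R)$. This group
vanishes, since a countably presented flat module has projective
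dimension at most one.
\end{proof}

\section{Formal Points}

Let $\cX$ be a form over $R$, let $f\in R$, and let $B$ be
an $f$-adically complete $R$-algebra with bounded torsion. Here we show
that formal points of $\cX$ are effective, before knowing that $\cX$ is
algebraic.

\begin{thm}\label{formal-theorem}
If $\cX$ is algebraic over $R[1/f]$, then
$\cX(B)=\varprojlim_k\cX(B/f^kB)$.
\end{thm}

Choose a splitting algebra $S$ as in Theorem~\ref{countable-theorem}.
Put $B^n=B\ot_RS^n$. These rings have bounded torsion; let $\wh B^n$ be
their completions.

\begin{prop}[Drinfeld, Mathew]\label{rigid-descent}
The functor $\PC(B[1/f])\to\Tot\PC(\wh B^\bullet[1/f])$ is
an equivalence.
\end{prop}

\begin{proof}
Fix a cardinal $\mu=\mu^{\aleph_0}>|B|$. Let $\sK$ be the category of
derived $f$-complete complexes of $B$-modules with homology of
cardinality at most $\mu$. It carries the completed tensor product and
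the standard t-structure. Let $\sL\subset\operatorname{Ind}(\sK)$ be
the full subcategory of objects on which $f$ is invertible, and write
$N\mapsto N_f$ for the localization functor $\sK\to\sL$.

The category $\sL$ inherits a t-structure and a right t-exact tensor
product. Its unit $B_f$ is compact, and $\Hom(B_f,-)$ is t-exact.
The compact objects of its heart are the objects $N_f$, with $N$
a derived complete module. One has $N_f=0$ if and only if $f^cN=0$ for
some~$c$.

The unit of $\Mod_{\wh B^n_f}(\sL)$ is compact, with endomorphism ring
$\wh B^n[1/f]$. So this category contains $\sD(\wh B^n[1/f])$ as a full
subcategory, compatibly with base change. Likewise
$\sD(B[1/f])\subset\sL$. By Theorem~\ref{countable-theorem},
the algebra $\wh B^0_f$ is descendable in $\sL$, and its tensor powers
are the $\wh B^n_f$. Hence~\eqref{descendable-descent} shows that our
functor is fully faithful.

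Now let $M^\bullet\in\Tot\PC(\wh B^\bullet[1/f])$.
By~\eqref{descendable-descent}, we have $M^\bullet=M\ot\wh B^\bullet_f$
for an object $M\in\sL$. Consider the bounded below objects $M'\in\sL$
such that $\Hom(M',-)$ preserves directed colimits of uniformly bounded
above objects. They form a thick subcategory. It contains the compact
objects $\wh B^n_f$, and therefore all the $M^n$, which are
approximated by perfect complexes in any range of degrees. It also
contains $M$, which is a retract of a finite partial totalization.

Suppose that $H_iM=0$ for $i<k$. By the previous paragraph, $H_kM$ is
compact in the heart, say $H_kM=N_f$. Then $H_kM^0=N'_f$, where
$N'=H_0(N\mathbin{\wh\ot}\wh B^0)$. Notice that
$$
 N'/f^cN'=(N/f^cN)\ot_RS\qquad\text{for all }c.
$$
If $k<0$, then $f^cN'=0$ for some $c$. Faithful flatness gives
$f^cN=f^{c+1}N$, and the derived Nakayama lemma gives $f^cN=0$. Thus
$M$ is connective, and we may take $k=0$.

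As $M^0$ is pseudo-coherent, $f^cN'$ lies in a finitely generated
$\wh B^0$-submodule of $N'$ for some~$c$. By the displayed formula,
there are finitely many elements of $N$ whose $\wh B^0$-span contains
this submodule modulo $f^{c+1}N'$. The quotient $Q$ of $N'$ by their
span is derived complete and satisfies $f^cQ=f^{c+1}Q$. So $f^cQ=0$.

These elements define a morphism from a finite free $B[1/f]$-module to
$M$, whose base change to $\wh B^0[1/f]$ is surjective on~$H_0$. Its
fiber corresponds to another object of $\Tot\PC(\wh B^\bullet[1/f])$.
Iterating, we construct $P\in\PC(B[1/f])$ and a morphism $P\to M$
inducing an isomorphism $P\ot\wh B^\bullet_f\simeq M^\bullet$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formal-theorem}]
Corollary~\ref{tannaka-cor}(c) gives
$$
 \cX(B^\bullet)=\cX(\wh B^\bullet)\times_{\cX(\wh B^\bullet[1/f])}
 \cX(B^\bullet[1/f]).
$$
The totalization of $\cX(B^\bullet[1/f])$ is $\cX(B[1/f])$
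by~\eqref{tot-formula}. So is the totalization of
$\cX(\wh B^\bullet[1/f])$, by Proposition~\ref{rigid-descent} and
Corollary~\ref{tannaka-cor}(a) for the algebraic stack $\cX_{R[1/f]}$.
Consequently $\cX(B)=\Tot\cX(\wh B^\bullet)$. Applying
Corollary~\ref{tannaka-cor}(b) to $\cX_S$, we obtain
$$
 \cX(B)=\Tot\varprojlim\nolimits_k\cX(B^\bullet/f^kB^\bullet)
 =\varprojlim\nolimits_k\cX(B/f^kB). \qedhere
$$
\end{proof}

\section{Thickenings}

For algebraic stacks, the next proposition is part of Olsson's
deformation theory~\cite{Ols}. A flat cover is enough to prove it.

\begin{prop}\label{thickening}
Let $\bar\cZ\subset\cZ$ be closed substacks of a form, with $\bar\cZ$
defined by a square-zero ideal $\cN\subset\cO_\cZ$. Then every chart
$\bar V\to\bar\cZ$ is the restriction of a chart of~$\cZ$.
In particular, $\cZ$ is algebraic if $\bar\cZ$ is.
\end{prop}

\begin{proof}
Let $U_\bullet$ be the \v Cech nerve of a faithfully flat morphism from
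an affine scheme to $\cZ$. Let $\bar U_\bullet$ and $\bar V_\bullet$ be
its pullbacks to $\bar\cZ$ and~$\bar V$. Write $\bar V=\Spec\bar A$,
and let the $\bar A$-module $N$ be the pullback of~$\cN$.

Apply Illusie's theory~\cite[Section~III.2.1]{Ill} to the ringed topoi
of these simplicial schemes. The obstruction to a flat deformation of
$\bar V_\bullet$ over $U_\bullet$ lies in
$H^2(\bar V_\bullet,\Omega_{\bar A/\bar\cZ}^\vee\ot N)$. By flat
cohomological descent, this is a cohomology group of the affine scheme
$\bar V$, so it vanishes. We obtain a termwise smooth morphism
$V_\bullet\to U_\bullet$. It is cartesian, since it is flat and is
cartesian modulo~$\cN$. Being quasi-affine, it descends to a smooth
morphism $V\to\cZ$.

It remains to see that $V$ is an affine scheme. Since
$H^1(\bar V,N)=0$, the ring $A=\Gamma(V,\cO)$ is a square-zero
extension of $\bar A$ by~$N$. By the local criterion, all the $V_n$ are
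flat over~$A$. The map from $V_\bullet$ to the \v Cech nerve of
the fpqc cover $V_0\to\Spec A$ is an isomorphism modulo $N$, hence
an isomorphism. Thus $V=\Spec A$.
\end{proof}

\section{Smooth Neighborhoods}

A point of an algebraic stack with values in a ring lifts to a chart
\'etale locally. We will need a lift without any localization.

\begin{thm}\label{neighborhood-theorem}
Let $\cW$ be an algebraic stack of finite presentation over a ring,
with quasi-affine diagonal. Then every morphism $T\to\cW$ from
an affine scheme factorizes through a smooth morphism $V\to\cW$ from
an affine scheme.
\end{thm}

By Noetherian approximation, we assume that $\cW$ and $T=\Spec A_0$ are
of finite type over~$\bZ$. Let $T\subset\wh T$ be a closed immersion of
schemes over~$\cW$. The morphism $\wh T\to\cW$ is \emph{formally versal
at} $T$ if, for any nilpotent thickenings $T\subset T'\subset T''$ over
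$\cW$, every $\cW$-morphism $T'\to\wh T$ under $T$ extends to~$T''$.

\begin{prop}\label{hull}
There are a Noetherian ring $\wh A$, complete with respect to an ideal
$I$ with $\wh A/I=A_0$, and a morphism $\Spec\wh A\to\cW$ extending
the given one and formally versal at~$T$.
\end{prop}

\begin{proof}
Square-zero extensions over $\cW$ of a ring $A$ by a module $M$ are
classified by $\Ext^1(L_{A/\cW},M)$ \cite[Theorem~1.1]{Ols}. For $A$ of
finite type, the cotangent complex $L_{A/\cW}$ is connective and
pseudo-coherent.

We construct a chain of extensions $A_{n+1}\to A_n$ over $\cW$ by
finitely generated $A_0$-modules $N_n$. Put
$L_n=L_{A_n/\cW}\ot^{\mathbb L}A_0$, and let
$\theta_n\colon L_n\to N_n[1]$ denote the class of the extension.
The transitivity triangle gives an exact sequence
\begin{equation}\label{transitivity}
 H_1L_{n+1}\to H_1L_n\to N_n\to H_0L_{n+1}\to H_0L_n\to0,
\end{equation}
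and identifies $H_0L_{n+1}$ with $H_0$ of the fiber of~$\theta_n$.

Represent $L_0$ by a complex $F_\bullet$ of finite free modules. Take
$N_0=\operatorname{coker}(F_2\to F_1)$, with the obvious $\theta_0$.
Then $H_0L_1=F_0$. If $H_0L_n=F_0$, then
$L_n\simeq F_0\oplus\tau_{\ge1}L_n$. We take $N_n=H_1L_n$, with
the projection as $\theta_n$, and obtain $H_0L_{n+1}=F_0$ again. For
every $n\ge0$, the following two properties hold.
\begin{enumerate}
\item[(i)] For any $A_0$-module $M$, every morphism $L_n\to M[1]$
factorizes through $\theta_n$, and so vanishes on $L_{n+1}$.
\item[(ii)] The map $H_1L_{n+1}\to H_1L_n$ is zero, in view
of~\eqref{transitivity}.
\end{enumerate}

Let $I_n$ be the kernel of $A_n\to A_0$. For $n\ge1$, property~(ii)
gives an exact sequence
$$
 0\to H_1L_0\to I_n/I_n^2\to F_0\to H_0L_0\to0.
$$
Therefore $A_n/I_n^2=A_1$.

We claim that $A_{n+1}/I_{n+1}^{n+1}=A_n$ for all $n$. Let $n\ge2$, and
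assume this for $n-1$. Then $E=A_{n+1}/I_{n+1}^{n+1}$ surjects onto
$A_n$ and is an extension of $A_{n-1}$ by an $A_0$-module. By~(i),
there is a homomorphism $A_n\to E$ over $A_{n-1}$. It is surjective,
because it is so modulo the square of the nilpotent ideal $I_{n+1}E$.
The composition $A_n\to E\to A_n$ is a surjective endomorphism of
a Noetherian ring, hence is bijective. This proves the claim.

It follows that $\wh A=\varprojlim A_n$ is Noetherian and complete,
with $\wh A/I^{n+1}=A_n$. Theorem~\ref{tannaka} provides the morphism
$\Spec\wh A\to\cW$. To check formal versality, we may assume that $T''$
is an extension of $T'$ by an $A_0$-module~$M$. The given morphism from
$T'$ factorizes through some $\Spec A_n$. The obstruction to extending
$T'\to\Spec A_{n+1}$ to $T''$ lies in the image of
$\Ext^1(L_n,M)\to\Ext^1(L_{n+1},M)$, which is zero by~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neighborhood-theorem}]
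The algebraization theorem~\cite[Theorem~2.3]{AHHR} applies to
a formally versal morphism as in Proposition~\ref{hull}, the target
being of finite type over $\bZ$ with quasi-separated diagonal. It
provides a stack $\cW'$ of finite type, affine over some
$B\mathrm{GL}_n$, a closed immersion $T\to\cW'$, and a morphism
$\cW'\to\cW$ which extends $T\to\cW$ and is smooth near~$T$.

The vector bundle classified by $T\to B\mathrm{GL}_n$ is the image of
an idempotent $m\times m$ matrix. Let $P$ be the smooth affine scheme
of such matrices of rank $n$, and put
$V'=\cW'\times_{B\mathrm{GL}_n}P$. This is an affine scheme smooth
over $\cW'$, and $T$ lifts to a closed subscheme of it. Take for $V$
a principal open neighborhood of $T$ in $V'$ which is smooth
over~$\cW$.
\end{proof}

\section{Gluing}\label{gluing-secn}

Let $\cX$ be a form over $R$, let $\cZ\subset\cX$ be a closed substack,
and let $f\in R$. Denote by $\cZ_n\subset\cZ$ the zero locus of~$f^n$.
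Throughout this section, we assume that $\cX_{R[1/f]}$ and $\cZ_1$ are
algebraic, and that $\Ann(f^2)=\Ann(f)$ in~$\cO_\cZ$.

\begin{thm}\label{gluing-theorem}
Under these assumptions, the stack $\cZ$ is algebraic.
\end{thm}

A \emph{formal chart of dimension $d$} is a morphism $\Spec B\to\cZ$
such that $B$ is $f$-adically complete with bounded torsion, all
the morphisms $\Spec B/f^nB\to\cZ_n$ are smooth, and
$\Omega_{(B/fB)/\cZ}$ is free of rank~$d$.

A \emph{companion} of $B$ is a chart $\Spec A\to\cZ_{R[1/f]}$ together
with a $\cZ$-morphism $\Spec B[1/f]\to\Spec A$. Given a companion, put
$C=B\times_{B[1/f]}A$, so that $C[1/f]=A$. We call the companion
\emph{dense} if $C\to B/fB$ is surjective. In this case $C$ surjects
onto all the $B/f^nB$, so $B\oplus A\to B[1/f]$ is surjective and
$C\to B$ is an $f$-equivalence. Corollary~\ref{tannaka-cor}(c) then
gives a morphism $\Spec C\to\cX$. It factorizes through $\cZ$, as
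$C\subset B\times A$.

We need three propositions. The first one produces formal charts.
The second one makes the dimensions of a formal chart and of its
companion agree. The third one implies that $\Spec C\to\cZ$ is then
smooth.

\begin{prop}\label{formal-charts}
Every chart $\Spec B_1\to\cZ_1$ with a free module of differentials is
the reduction of a formal chart.
\end{prop}

\begin{proof}
Proposition~\ref{thickening} gives compatible charts
$\Spec B_n\to\cZ_n$. The ring $B=\varprojlim B_n$ is complete, with
$B/f^nB=B_n$. In $\cO_{\cZ_{n+2}}$ we have the inclusion of ideals
$f\Ann(f^2)\subset(f^{n+1})$. By flatness it holds in $B_{n+2}$, and it
follows that $\Ann(f^2)=\Ann(f)$ in~$B$. Now
Theorem~\ref{formal-theorem} gives a morphism $\Spec B\to\cX$.
The ideal of $\cZ$ is mapped into $\bigcap_nf^nB=0$.
\end{proof}

We write $B\langle u_1,\dots,u_r\rangle$ for the completed polynomial
ring. If $B$ is a formal chart of dimension $d$, then this ring is
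a formal chart of dimension $d+r$.

\begin{prop}\label{companions}
For every formal chart $B$ of dimension $d$, there exists $r$ such that
$B\langle u_1,\dots,u_r\rangle$ has a dense companion of relative
dimension $d+r$.
\end{prop}

\begin{proof}
\emph{Step 1: the conormal module.}
Theorem~\ref{neighborhood-theorem} for $\cX_{R[1/f]}$, followed by
restriction to $\cZ$, gives a companion $A$ of~$B$. Replace $\Spec A$
by the total space of a vector bundle complementary to
$\Omega_{A/\cZ}$, using the zero section. This makes $\Omega_{A/\cZ}$
free. Then adjoin variables mapping to lifts of generators of
the $R$-algebra $B/fB$. This makes the companion dense.

Since $\cX$ preserves directed colimits, the morphism $\Spec C\to\cZ$
is defined over a finitely generated subalgebra $A_0\subset C$.
Enlarging $A_0$, we may assume that $A_0[1/f]=A$ and that
$A_0\to B/fB$ is surjective. The finitely generated $B$-module
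$M=\Omega_{A_0/\cZ}\ot_{A_0}B$ maps to
$$
 \varprojlim\nolimits_n\Omega_{(B/f^nB)/\cZ}\simeq B^d.
$$
This map is surjective modulo $f$, hence is a split surjection. Let $K$
be its kernel. As $M[1/f]$ is free, so is $K[1/f]\oplus B[1/f]^d$.
Adjoin $d$ more variables to $A_0$ and $A$, mapping them to zero
in~$B$. Now $K[1/f]$ is free of some rank $r$, and $A$ has relative
dimension $d+r$.

Choose a surjection $P=R[a_1,\dots,a_m]\to A_0$ from a polynomial ring,
and let $b_i\in B$ be the image of~$a_i$. Let $I$ be the kernel of
the surjection $\wh P\to B$. The formula
$$
 \delta(h)=\sum\nolimits_i\frac{\partial h}{\partial a_i}(b)\,da_i
$$
defines a $\wh P$-linear map $\delta\colon I\to K$. It is surjective
modulo $f$ by the conormal sequence of $A_0\to B/fB$, hence surjective
by Nakayama's lemma. Pick $h_1,\dots,h_r\in I$ such that
the $\delta(h_j)$ form a basis of $K[1/f]$. Pick linear forms
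$v_1,\dots,v_r$ on $M[1/f]$ restricting to the dual basis.

\smallskip
\emph{Step 2: a tubular neighborhood.}
For $N\ge0$, let $\Lambda_N$ be a copy of
$B\langle u_1,\dots,u_r\rangle$. Define
$\Lambda_N\to\Lambda_{N+1}$ by $u_j\mapsto fu_j$, and put
$\Lambda=\varinjlim\Lambda_N$. Let $t_j\in\Lambda$ be the common image
of the elements $f^Nu_j\in\Lambda_N$.

The element $f$ acts bijectively on the kernel $J$ of the augmentation
$\Lambda\to B$. So $\Lambda[1/f]=B[1/f]\oplus J$ and
$\Lambda[1/f]/J^2=B[1/f][t]/(t)^2$. The pair $(\Lambda,f\Lambda)$ is
Henselian, and $J\subset f\Lambda$. Being Henselian depends only on
the ideal viewed as a nonunital ring, and passes to smaller
ideals~\cite{Gab}. Therefore $(\Lambda[1/f],J^2)$ is a Henselian pair.

The scheme $Q=\Spec A\times_\cZ\Spec B[1/f]$ is smooth and quasi-affine
over $B[1/f]$. It has a section with conormal module $M[1/f]$. This
section is closed in the affine hull of $Q$, so it has an affine open
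neighborhood in~$Q$. The tangent vector $\sum t_jv_j$ is a point of
that neighborhood with values in $\Lambda[1/f]/J^2$. By the Henselian
property, it lifts to a point with values in $\Lambda[1/f]$, and hence
in some $\Lambda_N[1/f]$. We obtain a homomorphism
$\psi\colon A\to\Lambda_N[1/f]$ which makes $A$ a companion of
$\Lambda_N$, and of all the subsequent rings.

\smallskip
\emph{Step 3: density.}
After increasing $N$, each $\psi(a_i)$ is the image of an element
$\alpha_i\in b_i+f\Lambda_N$ with constant term~$b_i$. Define
$\sigma\colon\wh P\to\Lambda_N$ by $a_i\mapsto\alpha_i$. The series
$\sigma(h_j)$ has no constant term. By the choice of $v_1,\dots,v_r$,
its linear term equals $t_j=f^Nu_j$ after inverting~$f$. So there is
$c\ge0$ such that $\sigma(f^ch_j)\in f^{c+N}u_j+(u)^2$ for all~$j$.

Put $k=c+N+1$ and pass to $\Lambda_{N+k}$. There we have
$$
 \sigma(f^ch_j)\in f^{2k-1}u_j+f^{2k}\Lambda_{N+k}.
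$$
Choose polynomials $g_j\in P$ congruent to $f^ch_j$ modulo
$f^{2k}\wh P$. Then $\psi(f^{1-2k}g_j)$ is the image of an element of
$u_j+f\Lambda_{N+k}$. The $b_i$ and the $u_j$ generate the $R$-algebra
$\Lambda_{N+k}/f\Lambda_{N+k}$. Thus $A$ is a dense companion
of~$\Lambda_{N+k}$.
\end{proof}

\begin{prop}\label{smoothness}
Let $O\to C$ be a homomorphism of $R$-algebras with bounded torsion.
Assume that $O[1/f]\to C[1/f]$ and all the maps $O/f^nO\to C/f^nC$ are
smooth of the same relative dimension~$e$. Then $O\to C$ is smooth.
\end{prop}

\begin{proof}
Smoothness is \'etale local on the source, and it is known over
$C[1/f]$. So we may replace $C$ by any \'etale $C$-algebra with
the same reduction modulo~$f$.

Lift $C/fC$ to a smooth $O$-algebra $D$ of relative dimension~$e$.
After a replacement of $C$, the map $D\to C/fC$ lifts to a map $D\to C$
\cite[Tags~07M7 and~07M8]{SP}. By flatness, it is an isomorphism modulo
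every $f^n$. So $\wh D=\wh C$, and $D\to C$ is an $f$-equivalence.

Consider the map $\Omega_{D/O}\ot_DC[1/f]\to\Omega_{C/O}[1/f]$ of
projective modules of rank~$e$. Over $\wh C[1/f]$ it has a retraction,
induced by the map from $\Omega_{C/O}$ to its completion
$\Omega_{D/O}\ot_D\wh C$. So its determinant ideal generates the unit
ideal of $\wh C[1/f]$. As $C[1/f]$ has dense image in $\wh C[1/f]$,
the determinant ideal contains an element whose image comes from
$1+f\wh C$. Since $C=\wh C\times_{\wh C[1/f]}C[1/f]$, that element
comes from some $a\in1+fC$. Replace $C$ by $C[1/a]$. Now
$D[1/f]\to C[1/f]$ is \'etale.

Let $N$ be a $D$-module. The fiber of $N\to N[1/f]$ is unchanged by
${-}\ot_D^{\mathbb L}C$, and $N[1/f]\ot_D^{\mathbb L}C$ is concentrated
in degree zero. Hence $C$ is flat over $D$, and $C\times D[1/f]$ is
faithfully flat over~$D$.

By base change, $C\to C\ot_DC$ is an $f$-equivalence. So $f$ acts
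bijectively on the kernel $J$ of the multiplication $C\ot_DC\to C$.
Thus $J$ is also the kernel of the multiplication for the \'etale
$D[1/f]$-algebra $C[1/f]$. As such, it is a unital ring, \'etale over
$C[1/f]$. It follows that $C\ot_DC=C\times J$ is \'etale over~$C$.
By faithfully flat descent, $C$ is \'etale over~$D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gluing-theorem}]
Cover $\cZ_1$ by finitely many charts with free modules of
differentials. By Propositions~\ref{formal-charts}
and~\ref{companions}, $\cZ_1$ is covered by finitely many formal charts
$B$, each having a dense companion $A$ of the same dimension. Consider
the resulting morphisms $\Spec C\to\cZ$. The ring $C$ has bounded
torsion, with $C/f^nC=B/f^nB$ and $C[1/f]=A$.

Let $\Spec O\to\cZ$ be faithfully flat. Then $O$ has bounded torsion.
So do the rings of the affine open subschemes of
$\Spec C\times_\cZ\Spec O$, which are flat over~$C$.
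By Proposition~\ref{smoothness}, these rings are smooth over~$O$. Hence
the morphisms $\Spec C\to\cZ$ are charts. Together with a surjective
chart of $\cZ_{R[1/f]}$, they cover~$\cZ$.
\end{proof}

\section{Descent}

\begin{thm}\label{main-theorem}
Let $R\to S$ be a faithfully flat ring homomorphism, and let $\cX$ be
an fpqc stack over $R$. Assume that $\cX_S$ is an algebraic stack of
finite presentation over $S$ with quasi-affine diagonal. Then $\cX$ is
an algebraic stack of finite presentation over $R$ with quasi-affine
diagonal.
\end{thm}

\begin{proof}
Only algebraicity is in question. Suppose that it fails.
By Lemma~\ref{spreading}(b) and Zorn's lemma, there is a minimal
nonalgebraic closed substack $\cZ\subset\cX$.
By Proposition~\ref{thickening}, $\cO_\cZ$ has no nonzero
quasi-coherent ideal of square zero.

Replace $R$ by its image in $\Gamma(\cZ,\cO_\cZ)$, and $\cX$ by its
base change. Then $R$ is nonzero and reduced, so its localization at
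a minimal prime is a field. By Lemma~\ref{spreading}(c) and~(a), there
is a nonzero $f\in R$ such that $\cX_{R[1/f]}$ is algebraic.

The zero locus of $f$ is a proper closed substack of $\cZ$, so it is
algebraic. The ideal $\Ann(f)\cap f\cO_\cZ$ has square zero, so it
vanishes. This means that $\Ann(f^2)=\Ann(f)$.
Theorem~\ref{gluing-theorem} now shows that $\cZ$ is algebraic, which
is a contradiction.
\end{proof}

Algebraicity is Zariski local on the base, so the theorem extends at
once to fpqc coverings of arbitrary schemes.

\begin{cor}\label{gerbes}
Let $G$ be a flat group algebraic space of finite presentation
over~$R$.

\textup{(a)} Every fpqc $G$-torsor is an algebraic space. So the stack
of fpqc $G$-torsors is the algebraic stack $BG$.

\textup{(b)} If $G$ is quasi-affine, then every fpqc stack which is
fpqc locally equivalent to $BG$ is a smooth algebraic stack.
In particular, it has sections \'etale locally.
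\end{cor}

\begin{proof}
A quasi-separated algebraic space has quasi-affine diagonal, so
the torsors in~(a) are forms. The stacks in~(b) are forms as well, and
$BG$ is smooth.
\end{proof}

\section{Counterexamples}

We denote the constant group scheme of integers by $\bZ$. Over $\bC$,
the quotient $\Ga/\bZ$ is a smooth group algebraic space. It is not
quasi-separated.

\begin{thm}\label{counterexample-theorem}
There is a normal Noetherian local $\bC$-algebra $R$ of dimension two
with the following properties.

\textup{(a)} Some fpqc torsor under $\Ga/\bZ$ over $R$ is not
an algebraic space. Hence fpqc descent data on algebraic spaces need
not be effective, and the algebraic stack $B(\Ga/\bZ)$ is not an fpqc
stack.

\textup{(b)} For every nonaffine connected commutative algebraic group
$G$ over $\bC$, some fpqc gerbe over $R$ banded by $G$ is not
algebraic. Taking an elliptic curve for $G$, we see that fpqc descent
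data on smooth proper algebraic stacks need not be effective.
\end{thm}

Put $T=\bC[[x,y,z]]/(xyz)$. By Heitmann's theorem~\cite{Hei},
a complete Noetherian local ring of depth at least two containing
$\mathbb Q$ is the completion of a local Noetherian unique
factorization domain. Let $R$ be the Henselization of such a domain
for~$T$. It is normal, Noetherian, and strictly Henselian, with
completion~$T$.

Being Henselian of residue characteristic zero, $R$ contains
a coefficient field. The presentation of $T$ by $x$, $y$, $z$ is valid
over any coefficient field, so we may regard $R\to T$ as a homomorphism
of $\bC$-algebras.

Let $U$ and $U'$ be the punctured spectra of $R$ and~$T$. The scheme
$U$ is integral and regular of dimension one. The scheme $U'$ is
the union of three punctured formal planes $U_1$, $U_2$, $U_3$. Any two
of them meet in one point, the generic point of a coordinate axis.
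Glue the trivial $\bZ$-torsors on the $U_i$, using the identity at two
of these three points and the translation by $1$ at $U_3\cap U_1$. This
gives a nontrivial $\bZ$-torsor $L$ on~$U'$.

\begin{prop}\label{integral-gerbe}
There is an fpqc gerbe $\cG$ over $R$, banded by $\bZ$, with sections
over $\Spec T$ and over $U$ whose difference on $U'$ is~$L$.
The gerbe $\cG$ has no section over~$R$.
\end{prop}

\begin{proof}
We use the following result of Hall and Rydh~\cite[Theorem~C]{HR}. Let
$X'\to X$ be a morphism of schemes, and let $V\subset X$ be
a quasi-compact open immersion with preimage $V'\subset X'$. Assume
that $X'\to X$ becomes an isomorphism after every base change with
image disjoint from~$V$. Then \'etale sheaves of sets on $X$ are
equivalent to pairs of sheaves on $X'$ and $V$ with an isomorphism
on~$V'$. In particular, $\bZ$-torsors glue in this way.

Take for $V$ the preimage of~$U$. The hypothesis holds for
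$\Spec(C\ot_RT)\to\Spec C$, for every $R$-algebra $C$. It also holds
for the diagonal $\Spec T\to\Spec(T\ot_RT)$. Indeed, both morphisms are
isomorphisms modulo every power of the maximal ideal of~$R$.

Write the group law on torsors additively. Let $\cG(C)$ be the groupoid
of triples consisting of a $\bZ$-torsor $P$ on $\Spec(C\ot_RT)$,
a $\bZ$-torsor $Q$ on $U_C$, and an isomorphism $P-Q\simeq L$ on
$U'_C$. This is an fpqc stack, because $\bZ$-torsors satisfy fpqc
descent~\cite[Tag~0GRH]{SP}. By the gluing theorem, $\cG(C)$ is either
empty or a torsor under $B\bZ(C)$.

Over $U$ we have the section $P=L$, $Q=0$. Over $C=T$, take $Q=-L$ on
$U_T=U'$. We need to extend the torsor $p_2^*L-p_1^*L$ from
$U'\times_UU'$ to $\Spec(T\ot_RT)$. This torsor is trivial on
the diagonal. So the gluing theorem for the diagonal morphism provides
the extension. Thus $\cG$ is a gerbe, and comparison of the components
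$Q$ shows that the two sections differ by~$L$.

A section over $R$ would express $L$ as the difference of a torsor on
$\Spec T$ and a torsor on~$U$. The former is trivial because $T$ is
strictly Henselian. The latter is trivial because $U$ is normal and
Noetherian. This contradicts the nontriviality of~$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counterexample-theorem}]
A smooth algebraic stack mapping onto $\Spec R$ has a section, since
$R$ is strictly Henselian. So it suffices to construct a torsor and
a gerbe without sections over~$R$.

(a) Push $\cG$ forward along $\bZ\to\Ga$. The resulting gerbe is
trivial over $T$, and $\Ga$-torsors on affine schemes are trivial. So
it is described by a $2$-cocycle in the exact Amitsur complex of
$R\to T$, and is itself trivial. This gives a morphism $\cG\to B\Ga$
inducing the inclusion on automorphism groups.

The sheaf $X=\cG\times_{B\Ga}\Spec R$ is an fpqc torsor under
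$\Ga/\bZ$, trivial over~$T$. It maps to $\cG$, so $X(R)$ is empty.
Hence $X$ is not an algebraic space. The corresponding descent datum on
the trivial torsor over $T$ is not effective in the algebraic stack
$B(\Ga/\bZ)$, whose objects are representable torsors.

(b) By Chevalley's theorem, $G$ has a nonzero abelian variety $A$ as
a quotient. Choose $g\in G(\bC)$ whose image $\bar g\in A(\bC)$ has
infinite order, and push $\cG$ forward along the corresponding map
$\bZ\to G$. By Corollary~\ref{gerbes}(a), the resulting gerbe becomes
the algebraic stack $BG$ over~$T$.

Suppose that it has a section over $R$. Since $G$-torsors over $T$ are
trivial, the $A$-torsor $\bar g_*L$ on $U'$ then comes from~$U$.
The abelian scheme $A_U$ is the N\'eron model of its generic fiber. So
$H^1(U,A)$ embeds in a Galois cohomology group and is torsion. Thus
$(n\bar g)_*L$ is trivial for some $n>0$.

This means that there are morphisms $a_i\colon U_i\to A$ such that
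$a_1=a_2$, $a_2=a_3$, and $a_3=a_1+n\bar g$ at the respective
intersection points. Each $a_i$ extends to an iterated point blow-up of
the formal plane. The exceptional locus is a connected union of
rational curves, so it is mapped to a single point $c_i\in A(\bC)$.
Specializing along the three axes, we get $c_1=c_2=c_3=c_1+n\bar g$.
This contradicts the choice of~$g$.
\end{proof}

\begin{cor}\label{dichotomy}
Let $G$ be a connected commutative algebraic group over $\bC$. All fpqc
gerbes banded by $G$ over all $\bC$-algebras are algebraic if and only
if $G$ is affine.
\end{cor}

\begin{proof}
Use Corollary~\ref{gerbes}(b) for one implication and
Theorem~\ref{counterexample-theorem}(b) for the other.
\end{proof}

\end{document}
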